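# Phenotypic switching in nonlocal aggregation models: monotone signal production and response at every switching rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Whether a heterogeneous population aggregates depends on which individuals produce a signal, which respond to it, and how quickly they exchange roles. Jewell, Krause, Maini and Gaffney recently showed, for two cosine examples with uniform switching, that faster switching steadily weakens the effect of correlation between production and response. We prove this for all monotone production and response functions whose mean interaction is attractive, and for all order-preserving switching laws, with discrete or continuous phenotypes. The leading growth rate is always real, and we give the exact instability threshold. Monotonicity is essentially necessary: among non-constant positive functions, the only other pairs that behave this way under every nearest-neighbour switching law are affinely related. We extend the result to non-separable kernels, prove the continuous Perron–Frobenius conjecture of Jewell et al., and answer a question of Lorenzi and Painter on chemotaxis. Finally, we find the sharp condition on two population averages under which oscillatory instability is possible. It can occur even when every interaction is repulsive.

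## 1. Introduction

Cells and animals of the same species differ in how much signal they emit and how strongly they follow the signals of others. These traits also change during an individual's lifetime. An individual drawn into an aggregate as a strong responder may therefore contribute to it later as a strong or a weak producer.

Jewell et al. [1] studied this in a nonlocal aggregation model with a response function $B(\theta)$, a signal function $C(\theta)$, and diffusion in the phenotype $\theta$ at rate $\beta$. With $\langle\cdot\rangle$ denoting the average over phenotypes, they found that pattern formation under slow and fast switching is governed, respectively, by

$$
a_s=\langle BC\rangle,\qquad a_f=\langle B\rangle\langle C\rangle .
$$

For $0<\beta<\infty$ they derived an implicit dispersion relation and solved it for $B=1-\cos\pi\theta$ and $C=1\mp\cos\pi\theta$. In these two cases the growth rate is real and moves monotonically between its limits. They also proved that attractive interactions give a real leading eigenvalue for finitely many phenotypes, and conjectured the same for a continuum.

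Earlier, Lorenzi and Painter [2] found the same two averages in a structured Keller–Segel model. Their analysis at finite $\beta$ required constant chemotactic sensitivity. Their simulations suggested that the threshold is monotone in $\beta$, and they left its precise dependence open.

The classical result on monotonicity in a mixing rate is Karlin's reduction principle [3], extended to operators by Altenberg [4]. It concerns mixing combined with a multiplication operator, and says that mixing can only reduce growth. Here the interaction is nonlocal in phenotype, and mixing can act in either direction.

In this work, we show that for monotone $B$ and $C$ the dispersion relation is the characteristic equation of a scalar equation with a distributed delay. This lets us go beyond [1, 2] in four ways.

1. When $a_f>0$, the leading growth rate is real and monotone in $\beta$ for all monotone $B$ and $C$, of any sign. Switching may be biased, phenotype-dependent or nonlocal, provided it preserves order (Theorem 1). Exact thresholds follow, including for the model of [2] without proliferation (Corollaries 2 and 3).
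2. The conjecture of [1] holds, and monotonicity in $\beta$ extends to non-separable attractive kernels that are monotone in each phenotype (Theorem 4).
3. We characterise all positive pairs $B,C$ whose growth rate is monotone under every nearest-neighbour switching law (Theorem 5).
4. For monotone functions, oscillatory instability is possible exactly when $a_f<\min\{0,2a_s\}$ (Theorem 7). Attraction, which is listed as necessary in [1], is not needed.

Section 2 formulates the model and Section 3 derives the delay representation. Section 4 treats net attraction, Section 5 relaxes separability and monotonicity, and Section 6 treats oscillations. Each of these last three ends with a biological interpretation. All results concern linear stability.

## 2. Aggregation models with order-preserving switching

The phenotype space $V$ is either $\{1,\dots,N\}$ or $[0,1]$. Let $\rho$ be the equilibrium probability distribution of the switching process, and write

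$$
\langle f\rangle=\int_V f\,\mathrm d\rho,\qquad \langle f,h\rangle=\langle fh\rangle,\qquad (\mathcal Af)(\theta)=\int_V A(\theta,\theta')f(\theta')\,\mathrm d\rho(\theta').
$$

The phenotype kernel $A$ is bounded, and positive values represent attraction. The population density $u(t,\mathbf x,\theta)$, measured relative to $\rho$, satisfies

$$
\frac{\partial u}{\partial t}=\nabla_{\mathbf x}^2u-\nabla_{\mathbf x}\cdot\left(\mu\,u\,p(\langle u\rangle)\,\nabla_{\mathbf x}\int_\Omega K(|\mathbf s|)\,(\mathcal Au)(t,\mathbf x+\mathbf s,\theta)\,\mathrm d^d\mathbf s\right)+\beta Lu . \tag{2.1}
$$

Here $\Omega$ is a torus or $\mathbb R^d$, $\mu>0$ is the interaction strength, $p$ is a saturation function, and $K\ge0$ has unit integral. The operator $L$ describes switching, and $\beta>0$.

### 2.1 Discrete phenotype formulation

Switching between neighbouring phenotypes at arbitrary positive rates has the form

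$$
(Lf)_i=\rho_i^{-1}\left[\sigma_i(f_{i+1}-f_i)-\sigma_{i-1}(f_i-f_{i-1})\right], \tag{2.2}
$$

with $\rho_i>0$, $\sigma_1,\dots,\sigma_{N-1}>0$ and $\sigma_0=\sigma_N=0$. The discrete model of [1] has $\rho_i=1/N$ and $\sigma_i=N$. Its parameters are $\tilde\mu=\mu/N$ and $\tilde\beta=N^2\beta$.

### 2.2 Continuous phenotype formulation

The continuous counterpart is

$$
Lf=\rho^{-1}(\sigma f')',\qquad f'(0)=f'(1)=0, \tag{2.3}
$$

where the density $\rho$ and the function $\sigma$ are smooth and positive on $[0,1]$. The continuous model of [1] has $\rho=\sigma=1$, which we call *uniform diffusion*. We call (2.2) and (2.3) *nearest-neighbour* laws.

### 2.3 General switching laws

Call an operator $P$ on $L^2(\rho)$ *averaging* if it preserves non-negativity and $P1=P^*1=1$. We assume only that $L$ generates a strongly continuous semigroup $P_t$ on $L^2(\rho)$ with two properties.

* **(S1)** Each $P_t$ is averaging, and $P_tf\to\langle f\rangle$ as $t\to\infty$ for every $f$.
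* **(S2)** Both $P_t$ and $P_t^*$ map non-decreasing functions to non-decreasing functions.

Every nearest-neighbour law has these properties (Appendix A). So do some nonlocal laws, such as resampling from equilibrium, $Lf=\langle f\rangle-f$.

Except in Section 5.1, we take $A(\theta,\theta')=B(\theta)C(\theta')$ with $B$ and $C$ bounded. Their covariance is

$$
\gamma=a_s-a_f .
$$

For non-constant monotone functions, Chebyshev's inequality gives $\gamma>0$ if their directions agree and $\gamma<0$ otherwise. The normalisation in [1] corresponds to $a_f=1$. We allow $a_f$ to have either sign.

## 3. Linear instability at generic switching rates

### 3.1 Dispersion relation

Linearise (2.1) about a constant $U>0$ with $p(U)>0$. As in [1], a Fourier mode of wavenumber $k>0$ evolves under

$$
M(k)=-k^2+\beta L+m\mathcal A,\qquad m=k^2\hat\mu F(k),\qquad \hat\mu=\mu Up(U),
$$

where $F$ is the Fourier transform of $K$. We assume $F(k)>0$, as holds for exponential and Gaussian kernels.

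The mode is *unstable* if $M(k)$ has spectrum with positive real part. A real eigenvalue is *dominant* if the rest of the spectrum has strictly smaller real part. An instability is *stationary* if there is a dominant eigenvalue, and *oscillatory* if the eigenvalues of largest real part are all non-real.

For $\operatorname{Re}w>0$, define

$$
Q_w=w(w-L)^{-1}=w\int_0^\infty e^{-wt}P_t\,\mathrm dt,\qquad g(t)=\langle C,P_tB\rangle,
$$

$$
H(w)=\langle C,Q_wB\rangle=w\int_0^\infty e^{-wt}g(t)\,\mathrm dt. \tag{3.1}
$$

For real $w$, the operator $Q_w$ is averaging, and both it and its adjoint preserve monotonicity.

Put $\lambda=\beta w-k^2$ and $r=\beta/m$. Then

$$
\lambda-M(k)=\beta(w-L)\left[I-(rw)^{-1}Q_w\mathcal A\right]. \tag{3.2}
$$

Since $\mathcal Af=\langle C,f\rangle B$, the spectrum in $\operatorname{Re}\lambda>-k^2$ corresponds exactly to the roots of

$$
rw=H(w),\qquad \operatorname{Re}w>0. \tag{3.3}
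$$

For uniform diffusion, this is the Green's function relation of [1].

At a root, the eigenspace is spanned by $\Phi=Q_wB$, and $(w-L^*)^{-1}C$ is an adjoint eigenfunction. Their pairing is $-w\,(H(w)/w)'=r-H'(w)$. The eigenvalue is therefore algebraically simple whenever $H'(w)\ne r$.

### 3.2 Switching as a distributed delay

We need a classical rearrangement inequality. If $P$ is averaging and $f,h$ are bounded and monotone in the same direction, then

$$
\langle h,Pf\rangle\le\langle h,f\rangle . \tag{3.4}
$$

The inequality is reversed for opposite directions. To see this, let $f$ and $h$ first be the indicators of upper intervals $E,E'$ of $V$. These are nested, so

$$
\langle 1_{E'},P1_E\rangle\le\min\{\rho(E),\rho(E')\}=\langle 1_{E'},1_E\rangle .
$$

Every bounded non-decreasing function is a constant plus an integral of such indicators, and constants cancel from (3.4). Sign changes give the remaining cases.

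Now let $B$ and $C$ be monotone. By (S2), $P_tB$ is monotone in the same direction as $B$. Applying (3.4) to $g(t+\tau)=\langle C,P_\tau P_tB\rangle$ shows that $g$ is monotone. This property of stochastically monotone processes is known: see Daley [5] and Kella and Mandjes [6, Theorem 2].

The function $g$ is continuous and runs from $g(0)=a_s$ to $g(\infty)=a_f$. If $\gamma=0$, then $H\equiv a_f$. Otherwise, $\nu([0,t])=(a_s-g(t))/\gamma$ defines an atomless probability measure on $(0,\infty)$. Integrating (3.1) by parts gives

$$
H(w)=a_s-\gamma\int_0^\infty e^{-wt}\,\mathrm d\nu(t). \tag{3.5}
$$

In the variable $z=\lambda+k^2$, equation (3.3) is thus the characteristic equation of

$$
\dot y(t)=ma_s\,y(t)-m\gamma\int_0^\infty y(t-\tau/\beta)\,\mathrm d\nu(\tau).
$$

The switching rate only rescales the delay.

On the positive real axis, $H$ runs from $H(0+)=a_f$ to $H(\infty)=a_s$. It is strictly decreasing if $\gamma<0$, and strictly increasing and strictly concave if $\gamma>0$. When $\gamma>0$, we also have

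$$
|H(w)-H(q)|<H'(q)\,|w-q|\qquad\text{for }\operatorname{Re}w\ge q>0,\ w\ne q. \tag{3.6}
$$

This follows from (3.5), because $|1-e^{-\zeta}|<|\zeta|$ whenever $\operatorname{Re}\zeta\ge0$ and $\zeta\neq0$. Comparing complex roots with a real root in this way is a standard device for delay equations [7].

## 4. Net attractive regime

### 4.1 Pattern formation conditions

**Theorem 1.** *Let $B$ and $C$ be monotone, possibly changing sign, with $a_f>0$. Fix $k>0$.*

*(a) For every $\beta>0$, $M(k)$ has a dominant, algebraically simple eigenvalue $\lambda_\beta>-k^2$. The mode is unstable if and only if*

$$
\hat\mu\,F(k)\,H(k^2/\beta)>1. \tag{4.1}
$$

*(b) The growth rate $\lambda_\beta$ is strictly decreasing in $\beta$ if $\gamma>0$, strictly increasing if $\gamma<0$, and constant if $\gamma=0$. Moreover,*

$$
\lim_{\beta\to0}\lambda_\beta=-k^2+m\max\{a_s,0\},\qquad \lim_{\beta\to\infty}\lambda_\beta=-k^2+ma_f .
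$$

*(c) Normalise the eigenfunction by $\langle\Phi_\beta\rangle=\langle B\rangle$. Then $\Phi_\beta$ is monotone in the same direction as $B$. For every convex $f:\mathbb R\to\mathbb R$, the average $\langle f(\Phi_\beta)\rangle$ is non-increasing in $\beta$.*

**Proof.** (a) Let $E(w)=rw-H(w)$ for $w>0$. Then $E(0+)=-a_f<0$ and $E(\infty)=\infty$. If $\gamma>0$ then $E$ is strictly convex, and if $\gamma\le0$ then $E'>0$. In either case $E$ has exactly one positive zero $w_\beta$, and $H'(w_\beta)<r$. Hence $\lambda_\beta=\beta w_\beta-k^2$ is algebraically simple.

Suppose that $w\ne w_\beta$ solves (3.3) with $\operatorname{Re}w\ge w_\beta$. This is impossible if $\gamma=0$. If $\gamma>0$, then (3.6) gives the contradiction

$$
r|w-w_\beta|=|H(w)-H(w_\beta)|<H'(w_\beta)|w-w_\beta|<r|w-w_\beta| .
$$

If $\gamma<0$, then $\operatorname{Re}e^{-wt}<e^{-w_\beta t}$ for all but countably many $t>0$. Since $\nu$ has no atoms,

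$$
r\operatorname{Re}w=a_s+|\gamma|\int\operatorname{Re}e^{-wt}\,\mathrm d\nu<H(w_\beta)=rw_\beta,
$$

which is again a contradiction. So $\lambda_\beta$ is dominant. It is positive exactly when $E(k^2/\beta)<0$, which is (4.1).

(b) At each fixed $w$, $E(w)$ increases strictly with $\beta$. Hence $w_\beta$ decreases strictly. Since

$$
\lambda_\beta+k^2=\beta w_\beta=mH(w_\beta),
$$

the monotonicity of $\lambda_\beta$ follows from that of $H$.

As $\beta\to\infty$, boundedness of $H$ forces $w_\beta\to0$, which gives the second limit. As $\beta\to0$ with $a_s>0$, the bound $H\ge\min\{a_s,a_f\}>0$ forces $w_\beta\to\infty$, which gives the first.

It remains to let $\beta\to0$ with $a_s\le0$. If $w_\beta$ stays bounded, then $\beta w_\beta\to0$. Otherwise the positive quantity $mH(w_\beta)$ tends to $ma_s\le0$, so its limit is again zero.

(c) We have $\Phi_\beta=Q_{w_\beta}B$, which has the stated mean and direction. For $0<w<w'$, the resolvent identity reads

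$$
Q_w=\left[\frac{w}{w'}I+\left(1-\frac{w}{w'}\right)Q_w\right]Q_{w'} .
$$

The bracket is an averaging operator $P$. As $w_\beta$ is decreasing, $\beta_2>\beta_1$ implies $\Phi_{\beta_2}=P\Phi_{\beta_1}$ for such a $P$. Jensen's inequality gives $\langle f(P\Phi_{\beta_1})\rangle\le\langle Pf(\Phi_{\beta_1})\rangle=\langle f(\Phi_{\beta_1})\rangle$. ∎

Parts (a) and (b) used the monotonicity of $B$ and $C$ only through that of $g$. The two examples of [1] have $H(w)=1\pm w/[2(w+\pi^2)]$, so they are cases in which $\nu$ is exponential.

### 4.2 Critical interaction strength

Let $\hat\mu_c(\beta)$ be the infimum of those $\hat\mu$ for which some admissible mode is unstable. By (4.1),

$$
1/\hat\mu_c(\beta)=\sup_k F(k)H(k^2/\beta),
$$

with $\hat\mu_c=\infty$ if the supremum is not positive.

**Corollary 2.** *Under the hypotheses of Theorem 1, the following hold.*

*(a) The threshold $\hat\mu_c$ is non-decreasing in $\beta$ if $\gamma>0$, and non-increasing if $\gamma<0$.*

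*(b) If $\Omega=\mathbb R^d$ and $\gamma<0$, then $\hat\mu_c(\beta)=1/a_f$ for every $\beta>0$.*

*(c) Let $\Omega=\mathbb R$, $\gamma>0$ and $K(s)=e^{-|s|/\xi}/(2\xi)$. Set*

$$
\beta_*=\frac{H'(0+)}{\xi^2a_f}\in(0,\infty].
$$

*For $\beta\ge\beta_*$, we have $\hat\mu_c=1/a_f$, and instability begins at arbitrarily long wavelengths. For $\beta<\beta_*$, we have $\hat\mu_c<1/a_f$, and instability begins at a unique positive wavenumber.*

**Proof.** Part (a) follows from the monotonicity of $H$. In (b), $H<a_f$ and $0<F\le1$, while $F(k)H(k^2/\beta)\to a_f$ as $k\to0$.

In (c), $F(k)=(1+\xi^2k^2)^{-1}$. With $q=k^2/\beta$, we must maximise $H(q)/(1+\xi^2\beta q)$. This ratio tends to $a_f$ as $q\to0$ and to zero as $q\to\infty$. If $\beta\ge\beta_*$, strict concavity gives

$$
H(q)<a_f+H'(0+)q\le a_f(1+\xi^2\beta q).
$$

If $\beta<\beta_*$, the ratio exceeds $a_f$ for small $q$, so it attains a maximum $h>a_f$. The function $H(q)-h(1+\xi^2\beta q)$ is non-positive and strictly concave, so it vanishes only once. ∎

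For the positively correlated example of [1], $\beta_*=1/(2\pi^2\xi^2)$.

### 4.3 Chemotaxis equivalent

Without proliferation, the model of [2] is

$$
\partial_tu=\nabla_{\mathbf x}\cdot(D_n\nabla_{\mathbf x}u-uB\nabla_{\mathbf x}\phi)+\beta Lu,\qquad \partial_t\phi=D_s\nabla_{\mathbf x}^2\phi+\langle Cu\rangle-\eta\phi .
$$

Here $B\ge0$ is the chemotactic sensitivity, $C\ge0$ is the secretion rate, and $D_n,D_s,\eta>0$. In [2], $L$ is uniform diffusion, but any law from Section 2.3 is allowed below.

**Corollary 3.** *The homogeneous state with $u=U$ is unstable to a mode $k>0$ if and only if*

$$
U\,H(D_nk^2/\beta)>D_n(\eta+D_sk^2). \tag{4.2}
$$

*For monotone $B$ and $C$, the left side moves monotonically from $U\langle BC\rangle$ to $U\langle B\rangle\langle C\rangle$ as $\beta$ goes from $0$ to $\infty$.*

**Proof.** For $\operatorname{Re}\lambda>0$, eliminate the perturbation of $u$ from the linearised system. This gives

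$$
\lambda+\eta+D_sk^2=k^2U\int_0^\infty e^{-(\lambda+D_nk^2)t}g(\beta t)\,\mathrm dt,
$$

where $g\ge0$. Condition (4.2) says that the right side exceeds the left at $\lambda=0$. If it holds, the intermediate value theorem gives a positive root. If it fails, then for $\operatorname{Re}\lambda>0$ the right side has modulus at most $\eta+D_sk^2$, while the left side has larger modulus. The last statement follows from (3.5). ∎

This confirms the monotone threshold suggested in [2, Section 3.2.3] and determines it exactly.

### 4.4 Biological insight

Switching damps the effect of correlation for every monotone pair of traits with net attraction. Repulsive phenotypes do not change this, and they cannot make the leading mode oscillate. Faster switching also flattens the phenotype profile of the growing mode: its variance, for example, can only fall.

The two signs of correlation are not symmetric. A trade-off slows the growth of every mode, but on an unbounded domain it leaves the threshold unchanged, however slow the switching. Individuals crossing a long enough wave have time to sample all phenotypes. A raised threshold, as reported in [1], therefore requires long waves to be excluded. Positive correlation can lower the threshold even on an unbounded domain, and it then selects a finite wavelength. Selection of a length scale by switching is also known in two-state active matter [8].

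## 5. Non-separable and non-monotone interactions

### 5.1 Attractive kernels

We use the Krein–Rutman theorem together with de Pagter's theorem [9, 10], in the following form. Suppose a compact operator on $L^2(\rho)$ maps every non-zero non-negative function to one that is positive almost everywhere. Then its spectral radius is positive, and is an eigenvalue of both the operator and its adjoint, with eigenfunctions that are positive almost everywhere.

Write $\operatorname{spr}$ for the spectral radius, and for real $w$ put $H(w)=\operatorname{spr}(Q_w\mathcal A)$. For positive separable kernels this agrees with (3.1).

**Theorem 4.** *Let $A$ be bounded and positive almost everywhere.*

*(a) For every $k,\beta>0$, $M(k)$ has a dominant, algebraically simple eigenvalue $\lambda_\beta$ with a positive eigenfunction. The mode is unstable if and only if (4.1) holds. The quantity $\lambda_\beta+k^2$ tends to $m\operatorname{spr}(\mathcal A)$ as $\beta\to0$, and to $m\langle\mathcal A1\rangle$ as $\beta\to\infty$.*

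*(b) If $A$ is non-decreasing in both variables, or non-increasing in both, then $\lambda_\beta$ is non-increasing in $\beta$. If $A$ is non-decreasing in one variable and non-increasing in the other, then $\lambda_\beta$ is non-decreasing.*

Part (a) proves the conjecture of [1], by the route suggested there.

**Proof.** (a) An averaging operator $P$ preserves almost-everywhere positivity. Indeed, if $f>0$ and $Pf=0$ on a set $E$, then $\langle f,P^*1_E\rangle=0$. Hence $P^*1_E=0$, and $\rho(E)=\langle P^*1_E\rangle=0$.

Set $Q_0f=\langle f\rangle$ and $Q_\infty=I$. The contractions $Q_w$ are strongly continuous on $[0,\infty]$, and $\mathcal A$ is compact. So $Q_w\mathcal A$ is norm-continuous on $[0,\infty]$, and the quoted theorem applies to it. The spectral radius is continuous on compact operators, so $H$ is continuous and lies between two positive constants. Thus $rw=H(w)$ has a solution $w>0$.

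Take positive $\Phi$ and $\psi$ with

$$
Q_w\mathcal A\Phi=rw\Phi,\qquad \mathcal A^*Q_w^*\psi=rw\psi,
$$

and let $\Psi=Q_w^*\psi>0$. Then $Q_w^*\mathcal A^*\Psi=rw\Psi$. It follows that $\Phi$ and $\Psi$ are eigenfunctions of $M(k)$ and $M(k)^*$ with eigenvalue $\lambda_\beta=\beta w-k^2$.

Suppose $\beta\omega-k^2$ lies in the spectrum, with $\operatorname{Re}\omega\ge w$. By (3.2) and the Fredholm alternative, it has an eigenfunction $f$, and $rf=(\omega-L)^{-1}\mathcal Af$. The integral formula for the resolvent gives

$$
rw|f|\le Q_w|\mathcal Af|\le Q_w\mathcal A|f| .
$$

Pairing with $\psi$, we obtain

$$
rw\langle\psi,|f|\rangle\le\langle\Psi,|\mathcal Af|\rangle\le\langle\Psi,\mathcal A|f|\rangle=rw\langle\psi,|f|\rangle .
$$

Hence $|\mathcal Af|=\mathcal A|f|$ almost everywhere. Since $A>0$, the function $f$ has constant argument. Thus $\langle\Psi,f\rangle\ne0$, which forces $\omega=w$.

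No eigenfunction for $\lambda_\beta$ is orthogonal to $\Psi$, so the eigenspace is one-dimensional. Since $\langle\Psi,\Phi\rangle>0$, there is no generalised eigenfunction.

Dominance shows that $w$ is the only positive zero of $rw-H(w)$. This function is negative near zero and positive at infinity, so (4.1) follows. Finally, $w=mH(w)/\beta$ tends to $\infty$ as $\beta\to0$ and to $0$ as $\beta\to\infty$. This gives the two limits.

(b) The eigenfunction $\Phi\propto Q_w\mathcal A\Phi$ is bounded and inherits the direction of $A$ in $\theta$. Likewise, $\Psi\propto Q_w^*\mathcal A^*\Psi$ is bounded and inherits the direction of $A$ in $\theta'$. For rates $\beta_1<\beta_2$, pairing the eigenvalue equations gives

$$
(\lambda_{\beta_2}-\lambda_{\beta_1})\langle\Psi_2,\Phi_1\rangle=(\beta_2-\beta_1)\langle\Psi_2,L\Phi_1\rangle=(\beta_2-\beta_1)\lim_{t\downarrow0}\frac{\langle\Psi_2,P_t\Phi_1\rangle-\langle\Psi_2,\Phi_1\rangle}{t}.
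$$

By (3.4), the limit is non-positive if the directions agree and non-negative otherwise. ∎

### 5.2 Necessity of monotonicity

We return to separable kernels and prove a converse to Theorem 1(b).

**Theorem 5.** *Let $B$ and $C$ be positive and non-constant, and continuous if $V=[0,1]$. Fix $k$ and $\mu$. Then $\lambda_\beta$ is non-increasing in $\beta$ for every nearest-neighbour law if and only if*

*(i) $B$ and $C$ are monotone in the same direction, or*

*(ii) $C=cB+c'$ for constants $c>0$ and $c'$.*

*The same holds with "non-decreasing", "opposite directions" and $c<0$.*

**Proof.** Write $\tilde B=B-\langle B\rangle$ and $\tilde C=C-\langle C\rangle$. Condition (i) is sufficient by Theorem 1. Under (ii), self-adjointness of $L$ gives $g(t)=a_f+c\|P_{t/2}\tilde B\|^2$. This is monotone, so the proof of Theorem 1(b) applies.

For necessity, suppose $\lambda_\beta$ is non-increasing for every $\rho$ and $\sigma$.

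*Step 1: the fast-switching correction.* By Theorem 4, $\lambda_\beta+k^2=mH(w_\beta)$ tends to $ma_f$ as $\beta\to\infty$, with $w_\beta\to0$. Therefore $H(w_\beta)\ge a_f$. Since $L$ is invertible on functions of mean zero,

$$
0\le\lim_{w\downarrow0}\frac{H(w)-a_f}{w}=\langle\tilde C,(-L)^{-1}\tilde B\rangle .
$$

Put $I_B(y)=\langle\tilde B\,1_{\theta\le y}\rangle$, and define $I_C$ similarly. The solution of $-Lf=\tilde B$ satisfies $\sigma f'=-I_B$. Integration by parts gives

$$
\langle\tilde C,(-L)^{-1}\tilde B\rangle=\int_0^1\frac{I_B(y)I_C(y)}{\sigma(y)}\,\mathrm dy .
$$

In the discrete case, the right side is $\sum_{i<N}I_B(i)I_C(i)/\sigma_i$. As $\sigma$ is arbitrary, $I_B(y)I_C(y)\ge0$ for every $y$ and every $\rho$.

*Step 2: two and three phenotypes.* Let $X(\theta)=(B(\theta),C(\theta))$, and let $\mathcal K$ be the union of the closed first and third quadrants of the plane. Let $X_+$ and $X_-$ be the conditional means of $X$ on $\{\theta>y\}$ and $\{\theta\le y\}$. Then

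$$
(I_B(y),I_C(y))=-\rho(\theta\le y)\,\rho(\theta>y)\,(X_+-X_-),
$$

so $X_+-X_-\in\mathcal K$. By continuity, this remains true when $\rho$ concentrates on finitely many points.

Concentrating on two points shows that $X(\theta)-X(\theta')\in\mathcal K$ for all $\theta,\theta'$. Consequently, if $S=B+C$, then $S(\theta)\ge S(\theta')$ implies $X(\theta)\ge X(\theta')$ componentwise.

Next, concentrate on $\theta_1<\theta_2<\theta_3$, and set $\Delta_j=X(\theta_{j+1})-X(\theta_j)$. Placing $y$ in each of the two gaps and varying the weights gives

$$
\Delta_1+\tau\Delta_2\in\mathcal K,\qquad \tau\Delta_1+\Delta_2\in\mathcal K,\qquad 0\le\tau\le1 .
$$

So the segment from $\Delta_1$ to $\Delta_2$ lies in $\mathcal K$.

Call the triple a *turn* if $S(\theta_2)$ is strictly above, or strictly below, both $S(\theta_1)$ and $S(\theta_3)$. At a turn, $\Delta_1$ and $\Delta_2$ are non-zero and lie in opposite quadrants, so the segment passes through the origin. Thus the three values of $X$ at any turn are collinear.

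*Step 3: all phenotypes.* If $S$ is monotone, then (i) holds by Step 2. Otherwise there is a turn $\theta_1<\theta_2<\theta_3$. We take it to be a peak, the other case being symmetric, and choose $\theta_2$ to maximise $S$ between $\theta_1$ and $\theta_3$. Let $\ell$ be the line through the three values of $X$, and consider any $\theta$.

* If $S(\theta)=S(\theta_2)$, then $X(\theta)=X(\theta_2)$.
* If $S(\theta)<S(\theta_2)$, then $(\theta,\theta_2,\theta_3)$ or $(\theta_1,\theta_2,\theta)$ is a turn.
* If $S(\theta)>S(\theta_2)$, then $\theta\notin[\theta_1,\theta_3]$, and $(\theta,\theta_1,\theta_2)$ or $(\theta_2,\theta_3,\theta)$ is a turn.

Each of these turns includes two distinct points of $\ell$, so $X(\theta)\in\ell$ in every case. The slope of $\ell$ is positive, because differences lie in $\mathcal K$ and neither function is constant. This is (ii).

If $\lambda_\beta$ is always non-decreasing, Step 1 gives $I_BI_C\le0$ instead. Steps 2 and 3 then apply to $(B,-C)$. ∎

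Outside these classes, the dependence on $\beta$ can be arbitrarily complicated, even for the switching law of [1].

**Proposition 6.** *Let $L$ be uniform diffusion, let $\hat\mu F(k)=1$, and let $0<\beta_1<\dots<\beta_{2n}$. There are smooth positive $B$ and $C$ with $a_f=1$ for which mode $k$ is unstable exactly when $\beta\in\bigcup_{i=1}^n(\beta_{2i-1},\beta_{2i})$.*

**Proof.** Define $c_j$ by the partial fraction expansion

$$
R(q)=-\frac{\prod_{i=1}^{2n}(q-k^2/\beta_i)}{\prod_{j=1}^{2n+1}(q+j^2\pi^2)}=\sum_{j=1}^{2n+1}\frac{c_j}{q+j^2\pi^2}.
$$

Take $B=1+\varepsilon\sum_j\cos j\pi\theta$ and $C=1+2\varepsilon\sum_jc_j\cos j\pi\theta$, which are positive for small $\varepsilon>0$. Then $H(q)=1+\varepsilon^2qR(q)$. By Theorem 4, the mode is unstable exactly when $R(k^2/\beta)>0$, which holds on the stated intervals. ∎

### 5.3 Biological insight

Correlation alone does not determine the effect of switching. Unless the two traits are affinely related, a prediction that is independent of the switching rates requires both to be ordered along the path that switching follows. Without this ordering, a mode can be stable under both slow and fast switching yet unstable in many windows between them. For attractive interactions, on the other hand, the product form of the kernel is not needed.

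## 6. Spatio-temporal oscillations

### 6.1 Conditions for oscillatory instability

By Theorem 1, an oscillatory instability with monotone $B$ and $C$ requires $a_f\le0$. Suppose first that $a_f\le0<a_s$, so that $\gamma>0$. Then

$$
H(q)-qH'(q)=a_s-\gamma\int(1+qt)e^{-qt}\,\mathrm d\nu(t) \tag{6.1}
$$

increases strictly from $a_f$ to $a_s$ on $[0,\infty)$. Let $q_*\ge0$ be its unique zero. It is positive exactly when $a_f<0$.

**Theorem 7.** *Let $B$ and $C$ be monotone, with $a_f\le0$.*

*(a) Suppose $a_s>0$ and $\beta q_*\le k^2$. Then mode $k$ is unstable if and only if (4.1) holds, and the instability is stationary.*

*(b) Suppose $a_s>0$ and $\beta q_*>k^2$. Let $\mu_k$ be the infimum of those $\mu$ for which mode $k$ is unstable. Then $0<\mu_k<\infty$, and the onset is oscillatory. More precisely, at $\mu_k$ there is a pair of non-zero imaginary eigenvalues, and for $\mu$ near $\mu_k$ no real eigenvalue exceeds $-k^2$.*

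*(c) Suppose $a_s\le0$. Then every instability is oscillatory. If also $a_f\ge2a_s$, there is no instability for any $k,\mu,\beta$.*

*(d) The constant $2$ is sharp. Given any numbers $a_f<2a_s\le0$, there are a discrete nearest-neighbour law and non-decreasing functions $B\le0\le C$ with these averages, such that any given mode is unstable for suitable $\mu$ and $\beta$.*

**Proof.** (a) Take $q>0$ with $q\ge q_*$, and put $r_q=H(q)/q$. By (6.1), $r_q\ge H'(q)>0$. We claim that if $r\ge r_q$, then (3.3) has no root $w\ne q$ with $\operatorname{Re}w\ge q$.

For such a root, (3.6) would give $|rw-r_qq|<r_q|w-q|$. However, $\operatorname{Re}[(w-q)\bar w]=|w|^2-q\operatorname{Re}w\ge0$, so

$$
|rw-r_qq|=|r_q(w-q)+(r-r_q)w|\ge r_q|w-q| .
$$

This proves the claim.

Now set $q=k^2/\beta$. If (4.1) fails, then $r\ge r_q$, and the claim excludes instability. If (4.1) holds, then $rq<H(q)$, so (3.3) has a real root $q'>q$. Here $r=r_{q'}$, and the claim applied at $q'$ shows that this root is dominant.

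(b) Let $q=k^2/\beta<q_*$. Put $r_*=H(q_*)/q_*=H'(q_*)>0$, and let $\mu_*$ be the value of $\mu$ at which $r=r_*$. Concavity gives $H(w)\le r_*w$ for $w>0$. Hence (3.3) has no real root when $\mu<\mu_*$.

At $\mu=\mu_*$, the root $w=q_*>q$ makes the mode unstable. Roots persist under small changes of $r$ by Hurwitz's theorem, so the set of unstable $\mu$ is open. Thus $\mu_k<\mu_*$. All roots satisfy $|w|\le(a_s+\gamma)/r$, so $\mu_k>0$.

Take unstable values of $\mu$ decreasing to $\mu_k$. A subsequence of the corresponding roots converges to a root with $\operatorname{Re}w\ge q$. By openness, $\mu_k$ itself is not unstable, so $\operatorname{Re}w=q$. This root is non-real because $\mu_k<\mu_*$, and its conjugate is also a root.

(c) For real $w>0$, $H(w)$ lies between $a_s$ and $a_f$, so it is non-positive. Hence (3.3) has no real root. For $\operatorname{Re}w>0$, equation (3.5) gives

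$$
\operatorname{Re}H(w)\le a_s+|\gamma|=\max\{a_f,\,2a_s-a_f\}.
$$

If $2a_s\le a_f\le0$, this is non-positive, and (3.3) has no root at all.

(d) The construction is given in Appendix B. ∎

The bound in (c) is the familiar delay-independent stability condition for a scalar delay equation [11, 12]. Part (d) shows that nearest-neighbour switching attains it. Theorems 1 and 7 together give the following classification for monotone $B$ and $C$.

| Averages | Linear behaviour |
|---|---|
| $a_f>0$, or $a_f=0<a_s$ | Every instability is stationary. |
| $a_f<0<a_s$ | The onset of mode $k$ is stationary if $\beta\le k^2/q_*$, and oscillatory otherwise. |
| $2a_s\le a_f\le0$ | There is no instability. |
| $a_f<2a_s\le0$ | Every instability is oscillatory, and instability occurs for some $B$, $C$ and $L$. |

Thus a pair of averages admits an oscillatory instability if and only if $a_f<\min\{0,2a_s\}$.

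### 6.2 Examples of oscillations without attraction

Purely repulsive instabilities already occur for both switching laws of [1].

*Discrete formulation.* Take $N=3$, $B=(-1,0,0)$ and $C=(0,0,1)$. With $z=\lambda+k^2$ and $\tilde m=m/3$, the characteristic equation is

$$
z(z+\tilde\beta)(z+3\tilde\beta)+\tilde m\tilde\beta^2=0 .
$$

For $\tilde m=90\tilde\beta$, the left side factorises as $(z+6\tilde\beta)(z^2-2\tilde\beta z+15\tilde\beta^2)$. The leading eigenvalues are therefore

$$
\lambda=\tilde\beta-k^2\pm i\sqrt{14}\,\tilde\beta,
$$

and the mode is unstable when $\tilde\beta>k^2$.

*Continuous formulation.* Take uniform diffusion, $B=-1_{[0,1/3]}$ and $C=1_{[2/3,1]}$. With $\kappa=\sqrt w$, the Green's function of $w-L$ for $\theta'<\theta$ is $\cosh(\kappa\theta')\cosh(\kappa(1-\theta))/(\kappa\sinh\kappa)$. Hence

$$
\frac{H(w)}{w}=-\frac{\sinh^2(\kappa/3)}{\kappa^3\sinh\kappa}=-(1+o(1))\frac{e^{-\kappa/3}}{2\kappa^3}
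$$

as $w\to\infty$ along $\arg w=\pi/4$. The continuous argument of this expression tends to $-\infty$, so $H(w)/w$ equals a positive number $r$ at some point of the ray. Choosing $\beta>k^2/\operatorname{Re}w$ and $m=\beta/r$ gives an instability, which is oscillatory by Theorem 7(c).

In both examples, Hurwitz's theorem shows that the instability persists for $B-\varepsilon$ and $C+\varepsilon$ with small $\varepsilon>0$. Then $A<0$ everywhere.

### 6.3 Biological insight

In these examples, the phenotypes that flee the signal most strongly produce the least of it. They collect where the signal is weak, and later switch into strong producers. Their refuge then becomes the region that others flee, and the response can overshoot. This resembles the delay-induced instability of chemorepulsive colloids [13], except that here the signal is instantaneous and the delay comes entirely from switching.

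Attraction is therefore not necessary for an oscillatory instability. Our examples have $a_f<0$, so they lie outside the normalisation of [1]. The oscillating three-phenotype example given there also has $a_f<0$, since its response values $(-7.6,29,-22)$ have negative mean and its signal values are positive.

## 7. Discussion

For monotone traits, order-preserving switching acts on the linearised dynamics as a distributed delay. The two averages $a_s$ and $a_f$ fix the strengths of the instantaneous and delayed feedback, and the switching rate sets the timescale. This explains why the monotone interpolation seen in the examples of [1] and the simulations of [2] holds in general. Theorem 5 shows that, for positive traits, affinely related pairs are the only other case in which it holds for every nearest-neighbour law.

Several questions remain. Our results do not address the nonlinear oscillations simulated in [1], which arise from real linear growth rates. The constant $2$ in Theorem 7 is sharp over all nearest-neighbour laws, but a larger constant may apply to a fixed law such as uniform diffusion. Proliferation would alter the delay structure, and it is already known to allow oscillatory instability in the chemotaxis model under a trade-off [2].

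## Appendix A. Nearest-neighbour laws preserve order

The operators (2.2) and (2.3) are self-adjoint and non-positive on $L^2(\rho)$. They have compact resolvent, and their kernel consists of the constants. Together with the maximum principle, this gives (S1) and $P_t^*=P_t$.

For (S2), let $f(t)=P_tf_0$ with $f_0$ non-decreasing. In the discrete case, $v_i=\sigma_i(f_{i+1}-f_i)$ satisfies

$$
\dot v_i=\sigma_i\left[\frac{v_{i+1}-v_i}{\rho_{i+1}}-\frac{v_i-v_{i-1}}{\rho_i}\right],\qquad v_0=v_N=0 .
$$

The off-diagonal coefficients are non-negative, so $v\ge0$ is preserved.

In the continuous case, first take $f_0$ smooth and constant near each endpoint. Then $v=\sigma\,\partial_\theta f$ solves $\partial_tv=\sigma\,\partial_\theta(\rho^{-1}\partial_\theta v)$, with $v=0$ at the endpoints. The maximum principle gives $v\ge0$. Such $f_0$ are dense in the closed cone of non-decreasing functions in $L^2(\rho)$, so the general case follows.

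## Appendix B. Proof of Theorem 7(d)

The hypothesis gives $\gamma=a_s-a_f>|a_s|$. We construct switching laws whose delay is nearly deterministic.

Consider the Ehrenfest chain, in which $n\ge2$ independent two-state units each flip at rate $1/2$. The phenotype $i\in\{0,\dots,n\}$ counts the units that are on. This is a nearest-neighbour law with $\rho_i=2^{-n}\binom ni$. Put $\alpha=\sqrt{-a_f/\gamma}-1\ge0$, and define

$$
B=-\left(\alpha+2^n1_{\{0\}}\right),\qquad C=\gamma\left(\alpha+2^n1_{\{n\}}\right).
$$

Both functions are non-decreasing, and $B\le0\le C$.

Starting from $0$, the chain is at $n$ at time $t$ with probability $2^{-n}(1-e^{-t})^n$. Hence

$$
g(t)=-\gamma\left[\alpha^2+2\alpha+(1-e^{-t})^n\right]=a_s-\gamma(1-e^{-t})^n .
$$

So the two averages take the prescribed values, and $\nu_n([0,t])=(1-e^{-t})^n$.

At $t=\tau\log n$, this distribution function tends to $0$ for $\tau<1$ and to $1$ for $\tau>1$. By (3.5) and Vitali's theorem,

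$$
H_n(\zeta/\log n)\longrightarrow a_s-\gamma e^{-\zeta}
$$

locally uniformly in $\operatorname{Re}\zeta>0$.

Choose $x>0$ with $\gamma e^{-x}>|a_s|$, and let $\zeta=x+iy$. As $y\to\infty$, the quantity $a_s-\gamma e^{-\zeta}$ winds around the origin infinitely often, while $\arg\zeta$ stays bounded. So $(a_s-\gamma e^{-\zeta})/\zeta$ takes a positive real value $r_0$ at some point of this line.

By Hurwitz's theorem, for large $n$ there is $\zeta_n$ with $\operatorname{Re}\zeta_n>0$ and $H_n(\zeta_n/\log n)=r_0\zeta_n$. Thus $w=\zeta_n/\log n$ solves (3.3) with $r=r_0\log n$. Given $k$, choose $\beta>k^2/\operatorname{Re}w$, and then choose $\mu$ so that $m=\beta/r$. The eigenvalue $\beta w-k^2$ has positive real part. ∎
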